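\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}\newtheorem{lem}{Lemma}\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}\newtheorem{dfn}{Definition}\newtheorem{rmr}{Remark}
\newcommand\N{\mathbb N}\newcommand\W{\Omega}\newcommand\w{\omega}
\newcommand\K{\mathbf K}\newcommand\m{\mathbf m}\newcommand\I{\mathbf I}
\newcommand\E{\mathbf E}\newcommand\F{\mathcal F}
\newcommand\al{\alpha}\newcommand\be{\beta}\newcommand\g{\gamma}
\newcommand\dl{\delta}\newcommand\la{\lambda}\newcommand\s{\sigma}
\newcommand\lea{\prec}\newcommand\gea{\succ}\newcommand\eqa{\asymp}
\newcommand\dn{\downarrow}\DeclareMathOperator\Lim{Lim}
\begin{document}

\title{Information in Sequences: Conservation, Chain Rule, Definability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushright}No one can embrace the unembraceable.\\
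{\em -- Kozma Prutkov}\end{flushright}

\begin{abstract}\noindent
Mutual information of strings obeys conservation inequalities and a chain rule.
Levin's definitions for infinite sequences keep the former. We show that no
extension of the finite notion keeps both, even if the chain rule is only asked
to tell finite values from infinite ones. The two laws force every arithmetical
sequence to be independent of itself, and they force this on no other sequence.

Stronger oracles do not help. Every Borel function obeying the laws within $O(1)$
gives all strings $O(1)$ bits of information beyond their length. Yet the laws are
consistent. Under the Continuum Hypothesis, an average over Turing jumps gives a
nondegenerate, universally measurable information that obeys them on all
sequences. Any such function agrees with Shannon's information density on
computable sources, up to an error with exponential tails.
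\end{abstract}

\section{Introduction}

Algorithmic information in finite objects obeys laws of two kinds.
{\em Conservation} says that neither computation nor coin flips create it.
The {\em chain rule} splits the information in a pair into that in one part and
that in the other part, given the first. The first law makes independence robust.
The second underlies almost every calculation in information theory.

For infinite sequences Levin gave three definitions \cite{L74,L84,L12}, all obeying
conservation. The last paper identifies the largest and the smallest such
extensions of the finite notion, with the aim of finding the right one. Other
approaches \cite{CZ,CL} compare prefixes and allow errors that grow with their
length. This leaves a basic question: does {\em any} definition carry the whole
finite theory over to sequences? We answer it in four steps.

First, no extension of the finite notion does. Conservation and the chain rule
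together imply that the Halting Problem has finite information about itself
(Theorem~\ref{jump}). This holds even for the weakest form of the laws, which only
separates finite from infinite. So arguments that need the Halting Problem to be
informative, such as \cite{L13}, cannot also have a chain rule.

Second, one might concede the Halting Problem and work relative to a stronger
oracle, or with a transfinite hierarchy of them. This fails too. No Borel function
obeys the laws within $O(1)$, unless it ignores the content of strings altogether
(Theorem~\ref{borel}). This covers every formula built from complexities or
a~priori probabilities, with any oracle, by countable sums, suprema and limits.

Third, the laws nevertheless have a solution (Theorem~\ref{exist}). We construct
Borel functions $I_L$ that obey each instance of the laws once $L$ is large.
A medial limit in $L$ gives a single function that obeys them all. Exactly the
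arithmetical sequences have finite self-information in it. Thus the arithmetical
sequences are characterized by laws that mention only algorithms, coin flips and
independence. Medial limits exist under the Continuum Hypothesis or Martin's Axiom.
Everything else below is proved in ZFC. We do not know if ZFC alone yields the
single function.

Fourth, the solution is essentially unique on the outputs of computable sources,
where it must be Shannon's information density (Theorem~\ref{uniq}).

\section{Conventions and Background}

Let $\W=\{0,1\}^\N$, let $\la$ be the uniform measure on it, and let $\al_{[n]}$ be
the $n$-bit prefix of $\al$. Measures are probability measures, and logarithms are
binary. Finite objects are identified with integers, and these with their
self-delimiting codes padded by zeros. We write $\al\be$ for the {\em pair}, coded
by interleaving, and $\s^\frown\al$ for concatenation.

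{\em Algorithms} $A,B$ are partial computable operators on $\W$. A formula
containing $A(\al)$ is asserted only when this output is infinite. The Turing jump
of $\g$ is $\g'$ and its $j$-th iterate is $\g^{(j)}$. An object is
{\em arithmetical in} $\g$ if it is computable from some $\g^{(j)}$.
A {\em test} is a Borel $T:\W\to[0,\infty]$ with $\int T\,d\la\le1$.
It need not be effective.

The signs $\lea,\gea,\eqa$ mean $\le,\ge,=$ up to an additive constant. The
constant may depend on the information function and on the algorithms involved,
but not on the sequences or integers.

\subsection{Integers: Information}

Let $\K$ be prefix complexity and $\m=2^{-\K}$. The Kolmogorov--Levin theorem
\cite{ZL}, in its exact form \cite{G74,L74}, says that
$\K(x,y)\eqa\K(x)+\K(y|x,\K(x))$. It follows that
\[\I(a:b|c)=\K(a,c)+\K(b,c)-\K(a,b,c)-\K(c)\]
is, within $O(1)$, nonnegative, symmetric, and additive:
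$\I(a:bd|c)\eqa\I(a:d|c)+\I(a:b|dc)$. It also obeys conservation \cite{L74,L84}.

\subsection{Reals: Conservation and Conditioning}

Call a symmetric function $I_0(\al:\be)$ {\em conservative} if
$I_0(A(\al):\be)\lea I_0(\al:\be)$ for each $A$, and
$I_0(\al\w:\be)\lea I_0(\al:\be)+\log T_{\al,\be}(\w)$ for some tests $T_{\al,\be}$.
Levin's definitions are conservative; see also \cite{V,HW}. An addition theorem for
entropies relative to given product measures is in \cite{G05}. Axioms for the
relation ``$\al$ is random relative to $\be$'' are studied in \cite{vL}.

Conditioning on an infinite sequence is known to be delicate. Conditional
distributions of a computable measure can encode the Halting Problem \cite{AFR}, and
van Lambalgen's theorem can then fail \cite{B}. Barmpalias and Zhang \cite{BZ}
obtained one-way functions on $\W$ by moving input bits to positions given by
halting times. Section~\ref{sjump} uses their map. In polynomial time, a conflict
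between one-way functions and symmetry of information was found in \cite{LM}.
Those results concern particular definitions. Ours concern all definitions at once.

We use two standard facts (see \cite[\S6.8]{DH}). A set of positive $\la$-measure
that is arithmetical in $z$ has a member arithmetical in $z$. If a measure $\mu$ is
computable from $z$ and $S$ is $\Sigma^0_j(z)$, then $\mu(S)$ is computable from
$z^{(j)}$, uniformly in $j$ and the indices. The latter follows by induction, since
$S$ is an increasing union of $\Pi^0_{j-1}(z)$ sets.

\section{The Laws}

\begin{dfn}\label{calc} A {\bf calculus} is a function
$I(\al:\be|\g)\in[0,\infty]$ on $\W^3$ obeying the following laws.
\begin{description}\itemsep0pt
\item[(S)] $I(\al:\be|\g)\eqa I(\be:\al|\g)$.
\item[(C)] $I(\al:\be\dl|\g)\eqa I(\al:\dl|\g)+I(\al:\be|\dl\g)$.
\item[(D)] $I(A(\al\g):\be|\g)\lea I(\al:\be|\g)$. Also,
$I(\al:\be|A(\g))\eqa I(\al:\be|\g)$ whenever $B(A(\g))=\g$.
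\item[(R)] For each $\be,\g$ there is a test $T$ with
$I(\w:\be|\g)\lea\log T(\w)$ for all $\w$.
\end{description}
Its {\bf entropy} is $H(\al|\g)=I(\al:\al|\g)$. The condition $\g=0$ is omitted.
The calculus is {\bf proper} if $\sum_{x\in\N}2^{-H(x|\g)}=O(1)$.
\end{dfn}

Laws (D) and (R) express deterministic and random conservation. The second half of
(D) says that the encoding of the condition is immaterial. Properness is Kraft's
inequality, and it excludes solutions such as $I=0$. No effectivity or measurability
of $I$ is assumed.

\begin{rmr}\label{qual}\rm The definition includes purely qualitative theories.
Suppose that a relation ``$\al,\be$ are independent given $\g$'' is symmetric, obeys
(C) as an equivalence and (D) as an implication, and holds for almost all $\al$
when $\be,\g$ are fixed. (The first two demands are the semigraphoid axioms
\cite{D}.) Set $I=0$ on independent triples and $I=\infty$ on the others.
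This $I$ is a calculus.\end{rmr}

\begin{lem}\label{basic} In every calculus:
\begin{enumerate}\itemsep0pt
\item $I(A(\g):\be|\g)\eqa0$.
\item $H(\al|\g)\eqa I(\al:\be|\g)+H(\al|\be\g)$.
\item $H(\al\be|\g)\eqa H(\be|\g)+H(\al|\be\g)$.
\item $H(A(\al\g)|\g)\lea H(\al|\g)\lea H(\al|B(\g))$.
\item $I(\al\dl:\be|\g)\lea I(\al:\be|\g)+H(\dl|\g)$.
\item $H(x|\g)\lea\K(x|\g)$ for $x\in\N$.
\end{enumerate}\end{lem}

\begin{proof} 1. Take $\w$ with $T(\w)\le1$ in (R) and apply (D).

2. By (D), $I(\al:\be\al|\g)\eqa I(\al:\al\be|\g)$. Expand both sides by (C) and
use 1. This also shows that $I(\al:\al\be|\g)\eqa H(\al|\g)$.

3. By (C), $H(\al\be|\g)\eqa I(\al\be:\be|\g)+I(\al\be:\al|\be\g)$. Apply the last
remark to the first term and (D) to the second.

4. The first inequality is by (D) and (S). For the second, recode $\g$ as the pair
$\g B(\g)$ and use 2.

5. The left side is $\eqa I(\al:\be|\g)+I(\dl:\be|\al\g)$. Now use 2 twice.

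6. Let $p$ be a shortest program for $x$ given $\g$, and let $T$ be the test for
$\be=x$. Some $\w$ extending $p$ has $T(\w)\le2^{\K(x|\g)}$. One algorithm computes
$x$ from $\w\g$, so (D) applies.\end{proof}

Both negative results rest on one inequality. It bounds what two observations
reveal about $\theta$ by what each reveals alone, provided they are independent
given $\theta$. Such conditionally independent copies are a standard tool for
Shannon entropy \cite{ZY}.

\begin{lem}[Two Samples]\label{two}
$I(\theta:X_0X_1|\g)\lea I(\theta:X_0|\g)+I(\theta:X_1|\g)+I(X_1:X_0|\theta\g)$.
\end{lem}

\begin{proof} The left side is $\eqa I(\theta:X_0|\g)+I(X_1:\theta|X_0\g)$. Also
\[I(X_1:\theta|X_0\g)\lea I(X_1:\theta X_0|\g)\eqa
I(X_1:\theta|\g)+I(X_1:X_0|\theta\g).\qedhere\]\end{proof}

\section{The Jump}\label{sjump}

We exhibit a random process such that one run is pure noise, while two runs sharing
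part of their coins reveal the Halting Problem.

\begin{thm}\label{jump} In every calculus, $H(\g'|\g)\eqa0$.\end{thm}

\begin{proof} Let $h=\g'$. View a point of $\W$ as a pair $(u,\rho)$ of families
of sequences $u_e,\rho_{e,s}\in\W$, where $e,s\in\N$. Let $\pi$ exchange $u_e$ with
$\rho_{e,s}$ whenever machine $e$ with oracle $\g$ halts at step $s$ exactly.
Then $\pi$ preserves $\la$. Put $X_0=\pi(u,\rho)$ and $X_1=\pi(v,\rho)$.
Fixed algorithms with oracle $\g$ do the following.
\begin{enumerate}\itemsep0pt
\item[(a)] Compute $\rho$ from either $X_i$. To locate $\rho_{e,s}$, run machine $e$
for $s$ steps.
\item[(b)] Compute $X_0$ from $u,h,\rho$, and $X_1$ from $v,h,\rho$.
\item[(c)] Compute $h$ from $X_0X_1$, provided $u_e\ne v_e$ for all $e$. Indeed,
$e\notin h$ iff $X_0$ and $X_1$ differ in the component indexed by $e$.
So both $h$ and its complement can be enumerated.
\end{enumerate}

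Let $T$ be the test bounding $I(\,\cdot:h|\g)$. By averaging, fix $u,\rho$ with
$T(\pi(u,\rho))+\int T(\pi(v,\rho))\,dv\le2$. Let $T'$ be the test bounding
$I(\,\cdot:u|h\rho\g)$. The $v$ with $T(\pi(v,\rho))+T'(v)\le4$ have positive
measure. Fix one with $v_e\ne u_e$ for all $e$.

Now $I(h:X_i|\g)\eqa0$, so $I(h:X_i\rho|\g)\eqa0$ by (a). By (C), both
$I(h:\rho|\g)$ and $I(h:X_i|\rho\g)$ are $\eqa0$. By (b),
$I(X_1:X_0|h\rho\g)\lea I(v:u|h\rho\g)\eqa0$. So (c) and Lemma~\ref{two}, with
condition $\rho\g$, give $H(h|\rho\g)\lea I(h:X_0X_1|\rho\g)\eqa0$. Finally,
$H(h|\g)\eqa I(h:\rho|\g)+H(h|\rho\g)\eqa0$.\end{proof}

Lemma~\ref{basic}(3,4) gives $H(\al|\g)\lea H(\be|\g)+H(\al|\be)$.
So for each fixed $j$,
\begin{equation}\label{free}
H(\g^{(j)}|\g)\eqa0,\qquad H(x|\g)\lea\K(x|\g^{(j)}).
\end{equation}
In particular, $H(\al|\g)<\infty$ whenever $\al$ is arithmetical in $\g$.

\begin{cor}\label{noext} Let $I_0$ be conservative and agree with $\I$ on integers
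within $O(1)$. Then no calculus has $I(\al:\be)$ finite on the same pairs as $I_0$.
\end{cor}

\begin{proof} As in Lemma~\ref{basic}(6), $I_0(\al n:\be)\lea I_0(\al:\be)+\K(n)$.
From $0'$ and $n$ one computes the first $x$ with $\K(x)\ge n$. So
$n\lea I_0(x:x)\lea I_0(0':0')+2\K(n)$ for all $n$, and $I_0(0':0')=\infty$.
\end{proof}

By Remark~\ref{qual}, none of Levin's definitions has a conditional version that
obeys the laws even qualitatively.

\begin{rmr}\rm The conflict already occurs among the sequences that \cite{L12}
calls complete, that is, computable or Turing equivalent to a Martin-L\"of random
one. Take $\g=k$, make exchanges only for oracle-free machines $e<k$, and choose
$(u,v,\rho)$ Martin-L\"of random. The proof then involves only complete sequences
and gives $H(0'_{[k]}|k)\eqa0$. This is false for $\I$, since $0'$ is not
$\K$-trivial \cite{DH}.\end{rmr}

No fixed oracle can rescue a semicontinuous definition, even qualitatively.

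\begin{prp}\label{rank} If a calculus has $\{(\al,\be):I(\al:\be)<\infty\}$ of finite
Borel rank, then it is finite everywhere.\end{prp}

\begin{proof} This set is arithmetical in some $z$. So is
$S=\{\w:I(\w:z)<\infty,\ H(\w)=\infty\}$. By Lemma~\ref{basic}(2) and \eqref{free},
$S$ has no member arithmetical in $z$. Hence $\la(S)=0$, and by (R) almost all $\w$
have $H(\w)<\infty$. Every $\al$ is the bitwise sum of two such $\w$.
So $I(\al:\be|\g)\lea H(\al)<\infty$.\end{proof}

\section{Borel Definitions}

Qualitative theories of infinite Borel rank do exist (Theorem~\ref{exist}). Here
we show that quantitative ones do not. Throughout this section $I$ is a calculus
such that $H(x|\g)$ is Borel in $\g$ for each $x\in\N$.

\subsection{Cut-off Points}

Continue a known string by coin flips. The chain rule forces the result to carry
information about where the flips began. One such sequence carries half of that
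information. Many of them together carry all but $O(1)$ bits.

\begin{lem}\label{half} Let $\s$ be a $t$-bit string and $X$ a uniformly random
extension of it. Then
\[2\,\E\,H(t|X\g)\lea H(t|\g)+H(\s|t\g).\]\end{lem}

\begin{proof} Let $X_0=\s^\frown0^\frown u$ and $X_1=\s^\frown1^\frown v$. Their
common prefix has length $t$, so $H(t|\g)\lea I(t:X_0X_1|\g)$. By
Lemma~\ref{basic}(2), $I(t:X_i|\g)\eqa H(t|\g)-H(t|X_i\g)$, where all terms are
finite. By Lemma~\ref{basic}(5) and (R), $I(X_1:X_0|t\g)\lea H(\s|t\g)+\log T_u(v)$
for a test $T_u$. So Lemma~\ref{two} gives
\[H(t|X_0\g)+H(t|X_1\g)\lea H(t|\g)+H(\s|t\g)+\log T_u(v).\]
Integrate over $v$, using Jensen's inequality, and then over $u$.\end{proof}

View $\w\in\W$ as an infinite matrix with rows $\w^1,\w^2,\ldots$. A
{\em $t$-square} $\s$ is a $t\times t$ binary matrix. We identify it with the set of
all $\w$ having $\s$ as their upper left corner.

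\begin{lem}\label{square} For a $t$-square $\s$, $y\in\N$, $z\in\W$ and uniformly
random $\w\in\s$,
\[\E\,H(y|\w z)\lea2H(\s y|tz).\]\end{lem}

\begin{proof} Put $V=H(\s y|tz)$, $Y_i=(i,(\w^i,\w^{i+1},\ldots),z)$ and
$a_i=\E\,H(t|Y_i)$. Fixed algorithms recode $Y_i$ as $\w^iY_{i+1}$ and back.
For $i\le t$, the row $\w^i$ is a random extension of the row $\s^i$, independent of
$Y_{i+1}$. Also $H(\s^i|tY_{i+1})\lea V$. By Lemma~\ref{half},
$a_i\lea(a_{i+1}+V)/2$. Since $a_{t+1}\lea\K(t)$, summing a geometric series gives
$a_1\lea2^{-t}\K(t)+V\lea V$. Finally, $H(y|\w z)\lea H(t|Y_1)+V$.\end{proof}

\subsection{Baire Classes}

Consider functions on $\W$ or $\W^2$ with values in a countable discrete set. The
continuous ones have {\em class} $0$. For a countable ordinal $\xi>0$, pointwise
limits of functions of classes $<\xi$ have class $\xi$. Every Borel function has a
class. By induction, each class is closed under composition with continuous maps and
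under arbitrary functions of finitely many values. If $f,g$ have class $\xi$, so does
$\g\mapsto g(f(\g)\g)$.

We need Lusin's theorem with control over a parameter.

\begin{lem}\label{lusin} Let $g(\w,z)\in\N$ have class $\eta$, and let $k\ge1$. One
can assign to each $z$ a continuous $e:\W\to\N$ and clopen sets
$C_1\supset C_2\supset\cdots$, with intersection $D$, so that
\[g(\cdot,z)=e\ \text{ on }D,\qquad\la(D)\ge1-2^{-k},\qquad
\la(C_i\setminus D)\le2^{-i},\]
and so that $e$ and each $C_i$ have class $\eta$ as functions of $z$.\end{lem}

\begin{proof} For $\eta=0$ take $e=g(\cdot,z)$ and $C_i=\W$. Otherwise let
$g=\lim_{r\ge1}g_r$, with $g_r$ of lower classes. Apply the lemma to $g_r$ and
$k+r+1$, getting $e_r,C_{r,i},D_r$. Put
\[B_{s,j}=\bigcap_{r\le j}C_{r,j}\ \cap\bigcap_{s\le r\le j}\{e_r=e_s\}.\]
These clopen sets decrease in $j$. Their intersection over $j$ consists of the
points of $\bigcap_rD_r$ at which $g_r$ is constant for $r\ge s$. As $s$ grows, this
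intersection increases to $\bigcap_rD_r$, of measure $\ge1-2^{-k-1}$.

Let $s$ be least with $\la(B_{s,j'})\ge1-2^{-k}$ for all $j'$. Let $j(i)$ be the
least $j\ge i$ with $\la(B_{s,j}\setminus B_{s,j'})\le2^{-i}$ for all $j'$.
Then $e=e_s$ and $C_i=B_{s,j(i)}$ satisfy the three displayed conditions.

To bound their class, restrict both quantifiers to $j'\le J$. The resulting
$s$ and $j(i)$ are at most $\max\{i,J\}$. So the resulting $e,C_i$ are determined by
finitely many functions of classes $<\eta$. They take the true values for all large
$J$.\end{proof}

\subsection{The Collapse}

The proof takes a simplest function that always finds a string of high entropy.
A game of the Wadge type shows that the values of all simpler functions can be made
known by a suitable oracle. Lemma~\ref{square} then forces the approximations to our
function to change infinitely often. This last step is related to G\'acs's proof
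that $\K(\K(x)|x)$ is unbounded \cite{G74,BS}.

\begin{thm}\label{borel} If a calculus has $H(x|\g)$ Borel in $\g$ for each
$x\in\N$, then $H(x|n)\eqa0$ for all $n$ and all $n$-bit strings $x$.
In particular, no proper calculus is Borel.\end{thm}

\begin{proof} By Lemma~\ref{basic}(3), fix $V_0$ such that
$H(\langle y,x\rangle|\g)\ge H(x|\g)+H(y|x\g)-V_0+1$, where
$\langle y,x\rangle\in\N$ codes the pair. We claim that
\begin{equation}\label{omni}
\text{some $z$ has $H(x|z)\le V_0$ for all $x\in\N$.}
\end{equation}

This suffices. By (R), $I(\w:z|n)\eqa0$ on a set of $\w$ of measure $\ge2/3$. For
such $\w$, Lemma~\ref{basic}(2,4) and \eqref{omni} give $H(\w_{[n]}|n)\eqa0$. Each
$n$-bit $x$ is the bitwise sum of two such prefixes.

Suppose \eqref{omni} fails. Call $g:\W\to\N$ {\em $V$-hard} if $H(g(\g)|\g)>V$ for
all $\g$. The least $x$ with $H(x|\g)>V_0$ is then a Borel $V_0$-hard function of
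$\g$. Let $g_*$ be a $V_0$-hard function of the least possible class $\xi$.

\medskip{\em Step 1: for every $V$ there is a $V$-hard function of class $\xi$.}
If $g$ is $V$-hard, then $\g\mapsto\langle g_*(g(\g)\g),g(\g)\rangle$ is
$(V+1)$-hard, by the choice of $V_0$.

It follows that $\xi>0$. Indeed, a continuous $g$ has a finite table $z$, and one
algorithm computes $g(z)$ from $z$. So $H(g(z)|z)\eqa0$, uniformly in $g$.

\medskip{\em Step 2: there is $V_1$ such that, for any $f_1,f_2,\ldots$ of classes
$<\xi$, some $z$ has $H(f_t(z)|tz)\le V_1$ for all $t$.}
For each $t$, let two players choose bits in turn. The first builds $\dl$ and the
second builds $\g$. The second wins if $H(f_t(\dl)|\g)\le V_0$. The payoff is Borel,
so one player has a winning strategy \cite{M}.

A winning strategy of the first player would be a continuous map $\tau:\g\mapsto\dl$
with $f_t\circ\tau$ being $V_0$-hard. This contradicts the choice of $\xi$. So the
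second player has a winning strategy $\tau_t:\dl\mapsto\g$. Let $z$ code all the
$\tau_t$. Then $H(f_t(z)|\tau_t(z))\le V_0$, and one algorithm computes $\tau_t(z)$
from $tz$. Apply Lemma~\ref{basic}(4).

\medskip{\em Step 3: a process.} By Lemma~\ref{square}, there is $V_2>0$ such that
$H(\langle\s,y\rangle|tz)\le V_1$ implies $\E_{\w\in\s}H(y|\w z)\le V_2$, for
$t$-squares $\s$. Take a $2V_2$-hard $g$ of class $\xi$. By Markov's inequality,
\begin{equation}\label{markov}
H(\langle\s,y\rangle|tz)\le V_1\quad\Longrightarrow\quad
\la(\{\w:g(\w z)=y\}\mid\s)\le1/2.
\end{equation}

Write $g=\lim g_s$, with $g_s$ of classes $<\xi$. Apply Lemma~\ref{lusin} to
$g_s(\w z)$ and $k$, getting $e_{s,k}$ and $D_{s,k}$. Put
$G_{s,k,y}=D_{s,k}\cap\{e_{s,k}=y\}$. This set is closed, and $g_s(\w z)=y$ on it.

For each $z$, run the following process. Its state is $(\s,y,s,D)$. Initially $\s$
is the empty square, $y$ is a blank symbol, $s=0$ and $D=\W$. At time $t=1,2,\ldots$
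it examines all candidates $(\s',y',s',D')$ such that
\[\s'\subset\s\text{ is a $t$-square},\qquad s<s'\le t,\qquad y\ne y'\le t,\qquad
D'=D\cap G_{s',k,y'}\text{ with }k\le t.\]
It estimates $\la(D'|\s')$ by replacing each of the at most $t$ sets $D_{s,k}$
involved with its clopen approximation number $t^2+t+4$. The estimate exceeds the
true value by an amount between $0$ and $0.1$. If some estimate is $\ge0.8$, the
process {\em moves} to the first such candidate. Thus $\la(D|\s)\ge0.7$ always.

Let $f_t(z)$ be the pair $\langle\s,y\rangle$ after time $t$. It is determined by
finitely many functions of $z$ of classes $<\xi$, so its class is $<\xi$.
Fix $z$ as in Step~2.

\medskip{\em Step 4: for this $z$ the process moves infinitely often.} Suppose that
$(\s,y,s,D)$ is its final state. Then $g(\w z)=y$ on at most half of $\s$. This is
trivial for the initial state. Otherwise it is \eqref{markov}, with $t$ the time of
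the last move.

Since $\la(D|\s)\ge0.7$, some $y'\ne y$ equals $g(\w z)$ on a part of $D\cap\s$ of
positive measure. The same then holds for $g_{s'}$, for some $s'>s$. So for large
$k$ the set $D'=D\cap G_{s',k,y'}$ has positive measure in $\s$. By the density
theorem, for all large $t$ some $t$-square $\s'\subset\s$ has $\la(D'|\s')\ge0.8$.
So the process moves again.

\medskip The squares therefore shrink to one point $\w$. Each set $D$ of the process
is closed and meets all later squares, so it contains $\w$. Hence $g_s(\w z)=y$ for
the state $(\s,y,s,D)$ reached by each move. But each move increases $s$ and changes
$y$. So $g_s(\w z)$ diverges, a contradiction.\end{proof}

\section{Averaging over Jumps}

The universal measures at one level of the jump hierarchy are not closed under
conditioning. Their conditionals are, however, dominated at a higher level. So the
chain rule holds up to a shift of levels, and an average over many levels absorbs
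the shift.

\subsection{Typical Sequences}

A {\em kernel} is a family of measures $\kappa^\dl$, $\dl\in\W$. It is arithmetical
in $\g$ if one program computes $\kappa^\dl$ from $(\dl\g)^{(j)}$, for some $j$ and
all $\dl$. Each measure arithmetical in $\dl\g$ is the value at $\dl$ of such a
kernel: use $\la$ wherever the program fails to compute a measure.

Let $\mu\ltimes\kappa$ be the distribution of $\be\dl$, where $\dl$ is drawn from
$\mu$ and then $\be$ from $\kappa^\dl$. It is arithmetical in $\g$ if $\mu$ and
$\kappa$ are. Conversely, every $P$ arithmetical in $\g$ has this form. Take its
marginal as $\mu$, and
\begin{equation}\label{cond}
\kappa^\dl(y)=\lim_NP(y,\dl_{[N]})/\mu(\dl_{[N]}),
\end{equation}
with $\kappa^\dl=\la$ if one of these limits does not exist.

Put $\frac{d\nu}{d\mu}(\al)=\lim_N\nu(\al_{[N]})/\mu(\al_{[N]})$. This is a version
of the density of the $\mu$-continuous part of $\nu$. The singular part of $\nu$ is
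carried by the $\mu$-null set where the limit is infinite.

Let $\F$ be the least family of relations among sequences and integers with the
following properties. It contains the computable relations and the relation
$i\in\g^{(j)}$ of $i,j,\g$. It is closed under connectives, integer quantifiers, and
substitution of maps whose bits are in $\F$. It is closed under the quantifiers
$\kappa^\dl\{\al:\ldots\}>0$, for arithmetical kernels $\kappa$. This family is
countable, and its members are Borel \cite[17.25]{K}.

\begin{dfn} Let $\mu$ be arithmetical in $\g$. A sequence is {\bf $\mu$-typical over
$\g$} if it lies in no $\mu$-null set $\{\al:R(\al,\g)\}$ with $R\in\F$.\end{dfn}

The typical sequences have $\mu$-measure $1$. Typicality passes from $\g$ to any
$\g_1$ arithmetical in $\g$, provided $\mu$ is arithmetical in $\g_1$. The second
part of the next lemma is the usual argument of van Lambalgen.

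\begin{lem}\label{typ} Let $\mu,\nu,\kappa$ be arithmetical in $\g$.
\begin{enumerate}\itemsep0pt
\item If $\al$ is $\mu$-typical over $\g$, then $\frac{d\nu}{d\mu}(\al)$ exists and
is finite. It is positive iff $\al$ is also $\nu$-typical over $\g$.
\item $\be\dl$ is $\mu\ltimes\kappa$-typical over $\g$ iff $\dl$ is $\mu$-typical
over $\g$ and $\be$ is $\kappa^\dl$-typical over $\dl\g$.
\end{enumerate}\end{lem}

\begin{proof} 1. The set where the limit fails to exist or is infinite is
$\mu$-null. The set where it is $0$ is $\nu$-null. Each $\nu$-null set meets the set
where it is positive in a $\mu$-null set.

2. Let $S$ be a set of pairs defined in $\F$ from $\g$, with sections $S_\dl$.
If $S$ is null, so is $\{\dl:\kappa^\dl(S_\dl)>0\}$. This gives ``if''.
For any such $S$, the set $\{\be\dl\in S:\kappa^\dl(S_\dl)=0\}$ is null. So is any
set of pairs whose second components lie in a $\mu$-null set. This gives
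``only if''.\end{proof}

\subsection{Entropy}

For $n\ge1$ let $M_n^\g=\sum_{e\ge1}2^{-e}\mu_e$. Here $\mu_e$ is the measure
computed by program $e$ from $(n,\g^{(10^n)})$, or $\la$ if the program computes
none. Thus a measure computed from this oracle is $O(M_n^\g)$, with a constant
depending only on the program. Let $Q_n^\g=M_n^\g\ltimes(\dl\mapsto M_n^{\dl\g})$.
{\em Swapping} is the map $\be\dl\mapsto\dl\be$.

\begin{lem}\label{dom} The measures $M_n^{A(\g)}$, $Q_n^\g$ and the swapped $M_n^\g$
are $O(M_{n+1}^\g)$. Also $M_n^\g=O(Q_{n+1}^\g)$. The constants do not depend on
$n,\g$.\end{lem}

\begin{proof} Let $\ell=10^n$. Computing a measure is a $\Pi^0_2$ property of a
program. So one program computes $M_n^\g$ from $n,\g^{(\ell+2)}$. The same holds for
$M_n^{A(\g)}$ and for the swapped $M_n^\g$.

The sets $\{\dl:M_n^{\dl\g}(y)>q\}$, for strings $y$ and rational $q$, are uniformly
$\Sigma^0_{\ell+3}(\g)$. So their $M_n^\g$-measures within any cylinder are computed
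from $n,\g^{(2\ell+5)}$. These measures approximate the integrals defining $Q_n^\g$.
As $2\ell+5\le10\ell$, the first claim follows.

Now write $M_n^\g=\mu\ltimes\kappa$ by \eqref{cond}. One program computes
$\kappa^\dl$ from $n,(\dl\g)^{(\ell+5)}$. So $\mu=O(M_{n+1}^\g)$ and
$\kappa^\dl=O(M_{n+1}^{\dl\g})$ for all $\dl$.\end{proof}

For $\al$ that is $\mu$-typical over $\g$, put
\[h_n^\mu(\al|\g)=-\log\frac{dM_n^\g}{d\mu}(\al),\qquad
h^\mu(\al|\g)=\frac1L\sum_{L<n\le2L}h_n^\mu(\al|\g).\]
For large $n$, one program computes $\mu$ from the oracle of $M_n^\g$. So
$h_n^\mu(\al|\g)$ is eventually bounded above. The function
$\sum_nn^{-2}\,dM_n^\g/d\mu$ is $\mu$-integrable, and hence finite at $\al$. So
$h_n^\mu(\al|\g)=O(\log n)$, with a constant depending on $\al,\g,\mu$. Therefore
{\em shifting $n$ by one changes the average by $o(1)$ as $L\to\infty$.}

We write $\preceq$ and $\approx$ for $\lea$ and $\eqa$ holding for all large $L$.
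The threshold for $L$ may depend on the sequences and measures. The additive constant
may not.

\begin{lem}\label{ent} For typical arguments:
\begin{enumerate}\itemsep0pt
\item $h^\mu(\al|\g)\preceq h^\mu(\al|A(\g))$, if $\mu$ is arithmetical in $A(\g)$.
\item Swapping both the argument and the measure preserves $h$ up to $\approx$.
\item $h^{\mu\ltimes\kappa}(\be\dl|\g)\approx h^\mu(\dl|\g)+h^{\kappa^\dl}(\be|\dl\g)$.
\end{enumerate}\end{lem}

\begin{proof} Parts 1 and 2 follow from Lemma~\ref{dom} by shifting $n$. For 3,
split $M_n^\g$ into continuous and singular parts relative to $\mu$, and each
$M_n^{\dl\g}$ relative to $\kappa^\dl$. The singular parts contribute to $Q_n^\g$
only where one of the two density limits is infinite. That set is
$\mu\ltimes\kappa$-null. Hence
\[\frac{dQ_n^\g}{d(\mu\ltimes\kappa)}(\be\dl)=
\frac{dM_n^\g}{d\mu}(\dl)\cdot\frac{dM_n^{\dl\g}}{d\kappa^\dl}(\be)\]
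almost everywhere, and so at typical points. Let $a_n,b_n$ be the two sides of 3 at
level $n$. Lemma~\ref{dom} gives $a_{n+1}\lea b_n$ and $b_{n+1}\lea a_n$.
Now average.\end{proof}

\subsection{Information}

\begin{dfn} Write $\al\dn_\g\be$ if $\al$ is $\mu$-typical over $\be\g$ for some
$\mu$ arithmetical in $\g$. In that case put
$J(\al:\be|\g)=h^\mu(\al|\g)-h^\mu(\al|\be\g)$.\end{dfn}

For large $L$, this is the average of $\log(dM_n^{\be\g}/dM_n^\g)(\al)$, so it does
not depend on $\mu$. We take that average as the definition for every $L$, reading
infinite or undefined terms as $0$. By Lemma~\ref{ent}(1), $J\succeq0$.

\begin{lem}\label{J}\leavevmode
\begin{enumerate}\itemsep0pt
\item $\al\dn_\g\be\dl$ iff $\al\dn_\g\dl$ and $\al\dn_{\dl\g}\be$. Then
$J(\al:\be\dl|\g)\approx J(\al:\dl|\g)+J(\al:\be|\dl\g)$.
\item $\be\dl\dn_\g\al$ iff $\dl\dn_\g\al$ and $\be\dn_{\dl\g}\al$. Then
$J(\be\dl:\al|\g)\approx J(\dl:\al|\g)+J(\be:\al|\dl\g)$.
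\item If $\al\dn_\g\be$ and $\be\dn_\g0$, then $\be\dn_\g\al$ and
$J(\al:\be|\g)\approx J(\be:\al|\g)$.
\end{enumerate}\end{lem}

\begin{proof} 1. ``Only if'' is clear. For ``if'', let $\mu$ and $\nu$ witness the
two relations. Then $\al$ is typical for both over $\dl\g$, so
$\frac{d\mu}{d\nu}(\al)>0$ by Lemma~\ref{typ}(1). The same lemma over $\be\dl\g$
shows that $\al$ is $\mu$-typical there. With $\mu$ used in all three terms, the sum
telescopes.

2. Write the measure for $\be\dl$ as $\mu\ltimes\kappa$ and apply
Lemma~\ref{typ}(2) over $\al\g$. Then subtract the instance of Lemma~\ref{ent}(3)
with condition $\al\g$ from the one with condition $\g$.

3. Let $\mu,\nu$ be the witnesses. By Lemma~\ref{typ}(2), $\al\be$ is
$\mu\times\nu$-typical over $\g$. After swapping, the same lemma shows that $\be$ is
$\nu$-typical over $\al\g$. Lemma~\ref{ent}(2,3) gives
$h^\nu(\be|\g)+h^\mu(\al|\be\g)\approx h^\mu(\al|\g)+h^\nu(\be|\al\g)$.\end{proof}

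Now define the Borel functions
\[I_L(\al:\be|\g)=\begin{cases}
\max\{0,J(\al:\be|\g)\}&\text{if }\al\dn_\g\be,\\
\max\{0,J(\be:\al|\g)\}&\text{if }\be\dn_\g\al\text{ but not }\al\dn_\g\be,\\
\infty&\text{otherwise.}\end{cases}\]

A {\em medial limit} is a positive linear functional $\Lim$ on bounded real
sequences that extends $\lim$ and has the following property. For uniformly bounded
Borel functions $f_L$ on $\W$, the function $\Lim f_L$ is universally measurable, and
$\int\Lim f_L\,d\mu=\Lim\int f_L\,d\mu$ for every measure $\mu$. Medial limits exist
under the Continuum Hypothesis (Mokobodzki, see \cite{Me}) and under Martin's Axiom
\cite{N}. ZFC does not prove their existence \cite{La}.

\begin{thm}\label{exist}\leavevmode
\begin{enumerate}\itemsep0pt
\item Each instance of {\rm(S), (C), (D)} holds for $I_L$ for all large $L$, with
constants independent of the sequences. Law {\rm(R)} and properness hold for all $L$,
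uniformly. Also, $I_L(\al:\al|\g)<\infty$ iff $\al$ is arithmetical in $\g$.
\item If $\Lim$ is a medial limit, then $I=\sup_k\Lim_L\min\{I_L,k\}$ is a proper,
universally measurable calculus. In it, $H(\al|\g)<\infty$ iff $\al$ is arithmetical
in $\g$.
\end{enumerate}\end{thm}

\begin{proof} 1. (S): By Lemma~\ref{J}(3), $I_L(\al:\be|\g)$ is $\approx$ to each of
$J(\al:\be|\g)$ and $J(\be:\al|\g)$ that is defined.

(C): Suppose first that $\al\dn_\g0$. By Lemma~\ref{J}(3), $I_L(\al:\zeta|\g)$ is
then finite iff $\al\dn_\g\zeta$. If $\al\dn_\g\dl$ fails, both sides of (C) are
infinite. If it holds, then $\al\dn_{\dl\g}0$, so the last term of (C) is finite iff
$\al\dn_{\dl\g}\be$. Apply Lemma~\ref{J}(1).

Suppose now that $\al\dn_\g0$ fails. Then $I_L(\al:\zeta|\g)$ is finite iff
$\zeta\dn_\g\al$. If $\dl\dn_\g\al$ fails, both sides are infinite. If it holds, then
$\al\dn_{\dl\g}0$ fails. Otherwise Lemma~\ref{J}(2) would give $\al\dl\dn_\g0$ and,
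after swapping, $\al\dn_\g0$. So the last term is finite iff $\be\dn_{\dl\g}\al$.
Apply Lemma~\ref{J}(2).

(D): By Lemma~\ref{ent}(1,2), recoding the condition or swapping a pair in an
argument preserves $I_L$ up to $\approx$. Let $\al_1=A(\al\g)$. The point mass at
$\al_1$ is $O(M_n^{\al\g})$ and witnesses $\al_1\dn_{\al\g}\be$. So
$I_L(\al_1:\be|\al\g)\approx0$. By (S) and (C),
\[I_L(\al_1:\be|\g)\preceq I_L(\al\al_1:\be|\g)\approx
I_L(\al_1\al:\be|\g)\approx I_L(\al:\be|\g).\]

(R): Almost every $\w$ is $\la$-typical over $\be\g$, and $\la=O(M_n^\g)$. By
convexity, $2^{J(\w:\be|\g)}$ is at most a constant times the average of
$(dM_n^{\be\g}/d\la)(\w)$. So $\int2^{I_L(\w:\be|\g)}d\la=O(1)$.

Properness: For $x\in\N$, the point mass at $x$ is $O(M_n^{x\g})$. So
$2^{-I_L(x:x|\g)}$ is at most a constant times the average of $M_n^\g\{x\}$.
Sum over $x$.

If $\al$ is $\mu$-typical over $\al\g$, then $\mu\{\al\}>0$. An atom of a measure is
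computable from it. So $\al\dn_\g\al$ implies that $\al$ is arithmetical in $\g$.
The point mass gives the converse.

2. The functional $\sup_k\Lim_L\min\{a_L,k\}$ on $[0,\infty]$-valued sequences
preserves constants and eventual inequalities. It is additive, because
$\min\{a+b,k\}\le\min\{a,k\}+\min\{b,k\}\le\min\{a+b,2k\}$. This gives (S), (C), (D).
By Jensen's inequality for $\Lim$,
\[\int2^{\Lim\min\{I_L,k\}}d\la\le\Lim\int2^{\min\{I_L,k\}}d\la=O(1).\]
Letting $k\to\infty$ gives (R). Jensen's inequality, applied to finite sums over $x$,
also gives properness. The last claim follows from part 1 and \eqref{free}.
\end{proof}

The set where $I_L$ is finite does not depend on $L$. By Remark~\ref{qual} it defines
a Borel qualitative calculus, with no use of medial limits. So the loss found in
Theorem~\ref{jump} is exactly the unavoidable one.

\begin{cor}\label{char} A sequence $\al$ is arithmetical in $\g$ iff
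$H(\al|\g)<\infty$ in every calculus. A countable set equals
$\{\al:H(\al)<\infty\}$ for some calculus iff it is a Turing ideal closed under the
jump.\end{cor}

\begin{proof} Only the realization of a given ideal remains to be shown. Let
$z_1\le_Tz_2\le_T\cdots$ be cofinal in it. Call $\al,\be$ independent given $\g$ if
$I_L(\al:\be|\g z_i)<\infty$ for all large $i$. The conditions of Remark~\ref{qual}
hold for each $i$, and so for this relation. A sequence is independent of itself iff
it is arithmetical in some $z_i$, that is, iff it is in the ideal.\end{proof}

\section{Uniqueness}

By Corollary~\ref{noext}, a calculus must differ from $\I$ on some strings. In a
proper calculus, the strings where it differs much have small a~priori probability.

\begin{prp}\label{fin} In a proper calculus let $\Delta(x)=\K(x)-H(x)$. Then
$\sum_x\m(x)2^{\Delta(x)}=O(1)$, and
$|I(a:b|c)-\I(a:b|c)|\lea2\Delta(a,b,c)$ for $a,b,c\in\N$.\end{prp}

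\begin{proof} The first claim is properness. By Lemma~\ref{basic}, $\Delta\gea0$ and
$I(a:b|c)\eqa H(ac)+H(bc)-H(abc)-H(c)$. By \eqref{free},
$H(xy)-H(x)\eqa H(y|x)\lea\K(y|x,\K(x))\eqa\K(x,y)-\K(x)$.
So $\Delta(x)\lea\Delta(x,y)$, and the second claim follows.\end{proof}

Now let $P$ be a measure on triples, computed by a program $p$. Let $\mu^\g$ and
$\nu^{\be\g}$ be the conditional distributions \eqref{cond} of $\al$ given $\g$ and
given $\be\g$. Put $\iota_N=\log(\nu^{\be\g}(\al_{[N]})/\mu^\g(\al_{[N]}))$. The
{\em information density} $\iota=\lim\iota_N\in(-\infty,\infty]$ exists $P$-almost
surely. Its mean is Shannon's conditional mutual information \cite{P}.

\begin{thm}\label{uniq} Let $I$ be a proper, universally measurable calculus. Then
$I=\infty$ holds $P$-almost surely on $\{\iota=\infty\}$, and for integers $r\ge1$,
\[P\{\iota<\infty,\ |I-\iota|>r\}=O(4^{\K(p)}r^42^{-r}).\]
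The constant depends only on $I$.\end{thm}

\begin{proof} Below, $j$ is a sufficiently large absolute constant.

One algorithm samples $\mu^\g$ from $p,\g^{(j)}$ and coin flips $\w$. By (D),
Lemma~\ref{basic}(5), \eqref{free} and (R), its output $\al$ has
$I(\al:\be|\g)\lea\K(p)+\log T(\w)$. So $\int2^Id\mu^\g=O(2^{\K(p)})$ for all
$\be,\g$. On $\{\iota<\infty\}$ we have $2^{-\iota}d\nu^{\be\g}\le d\mu^\g$. By
Markov's inequality, $P\{\iota<\infty,\ I>\iota+r\}=O(2^{\K(p)-r})$.

For the other direction let $a=\al_{[N]}$ and $c_N=\K(p,N|0^{(j)})$. By \eqref{free}
and the coding theorem, $H(a|\be\g)\lea c_N-\log\nu^{\be\g}(a)$. By
Lemma~\ref{basic}(5,2),
\[I(\al:\be|\g)\gea I(a:\be|\g)-c_N\gea H(a|\g)+\log\nu^{\be\g}(a)-2c_N.\]
So $2^{\iota_N-I}=O(4^{c_N}2^{-H(a|\g)}/\mu^\g(a))$. By properness,
$\int2^{\iota_N-I}dP=O(4^{c_N})$.

From $p,r,0^{(j)}$ compute an $N$ for which the event
\[\{\iota<\infty,\ \iota_N<\iota-1\}\ \cup\ \{\iota=\infty,\ \iota_N<2r\}\]
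has probability $<2^{-r}$. Then $c_N\lea\K(p)+2\log r$. So, outside a set of
probability $O(4^{\K(p)}r^42^{-r})$, this event fails and $I\ge\iota_N-r+1$. There
$I\ge\iota-r$ if $\iota<\infty$, and $I\ge r$ if $\iota=\infty$. This gives the
bound, and letting $r\to\infty$ gives the first claim.\end{proof}

\end{document}
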